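\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Int}{int}

\title[A direct proof of the Kramer--Stolz theorem]
{Projective planes absorb exotic spheres:\\ a direct proof of the Kramer--Stolz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kramer and Stolz proved that connected sum with a homotopy sphere does not change a closed
simply connected manifold of dimension $\ne4$ with total homology $\Z^3$. They used modified
surgery theory and computations of spin and string bordism. We give a short proof in which the
diffeomorphism is written down. It rotates a single handle near an embedded
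middle-dimensional sphere.
\end{abstract}
\maketitle

\section{Introduction}

All manifolds are smooth and oriented.

\begin{theorem}[Kramer--Stolz {\cite[Theorem A]{KS}}]\label{main}
Let $M$ be a closed simply connected manifold of dimension $2m\neq4$ with
$H_*(M;\Z)\cong\Z\oplus\Z\oplus\Z$. Then $M\#\Sigma$ is diffeomorphic to $M$ for every
homotopy $2m$-sphere~$\Sigma$.
\end{theorem}

This completed the classification of such manifolds begun by Eells and Kuiper \cite{EK}.

\subsection*{Previous proofs}
Kramer and Stolz reduce the theorem to a bordism problem, using Kreck's modified surgery
\cite{Kr} and the vanishing of the odd simply connected $L$-groups. They determine the normal
$m$-type of $M$ and compare its bordism theory $2$-locally with spin or string bordism. They then
use $\Theta_8\cong\Theta_{16}\cong\Z/2$ and the computations of $\Omega_8^{\rm Spin}$ by Milnor
\cite{MiS} and of $\Omega_{16}^{\rm String}$ by Giambalvo \cite{Gi}.

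Senger--Zhang \cite{SZ} and Nagy \cite{Na} have since determined exactly which $3$-connected
$8$-manifolds and $7$-connected $16$-manifolds absorb the exotic sphere. These results are also
due to Crowley--Nagy and Crowley--Olbermann. The proofs need a stronger surgery theorem and
further bordism computations. The original proof is the simplest proof of Theorem~\ref{main}
that we know of in the literature.

\subsection*{What is new}
We deduce Theorem~\ref{main} from the following local statement, which we prove directly.

\begin{theorem}\label{local}
Let $m\in\{4,8\}$. Let $M$ be a connected $2m$-manifold containing an embedded $m$-sphere whose
normal bundle has odd Euler number. Then there are a homotopy sphere $\Sigma$, not diffeomorphic
to $S^{2m}$, and an orientation-preserving diffeomorphism $M\#\Sigma\to M$.
\end{theorem}

The diffeomorphism is given by formula \eqref{twist} below. Modified surgery, $L$-groups, normal
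types, the Eells--Kuiper classification, and spin and string bordism all drop out of the argument.
Like Kramer and Stolz, we quote $\Theta_8\cong\Theta_{16}\cong\Z/2$. That result rests on Toda's
computation of the stable $8$- and $16$-stems, and we also quote his description of their
generators.

The contribution is the proof, and the constructions in it have a history. The sphere $\Sigma$ is
a value of Milnor's plumbing pairing \cite{MiD}. The idea of finding spheres absorbed by a
manifold through such twists goes back at least to Levine \cite{Le}. Frank \cite{Fr} related
plumbing pairings to Toda brackets and in this way described the exotic $8$- and $16$-spheres;
Wang \cite{Wa} gives a detailed proof of a version of Frank's formula. Lemmas~\ref{bound}
and~\ref{exotic} follow Frank's idea. Since we only need to know that $\Sigma$ is not standard,
a short argument by contradiction replaces the general formula. Su and Wang \cite{SW} deduced
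\emph{from} Theorem~\ref{main} that the exotic sphere arises from a bundle automorphism. We use
none of these results. We have not found this route to Theorem~\ref{main} in the literature.

\section{Classical facts, and the reduction to Theorem~\ref{local}}

Write $E$ for suspension, $\pi^s_*$ for the stable stems, and $\eta$ for any suspension of the
Hopf map $S^3\to S^2$. In (B), (K) and (T), $m$ is $4$ or $8$.

\begin{itemize}
\item[(J)] The homomorphism $J\colon\pi_rSO(n)\to\pi_{r+n}S^n$ satisfies
$J(\gamma\circ\eta)=J(\gamma)\circ\eta$ and $J(\gamma\oplus1)=\pm EJ(\gamma)$. Under the
Pontryagin construction, $\pm J(\gamma)$ is represented by the standard $S^r\subset\R^{r+n}$ with
its normal framing twisted by $\gamma$. The Thom space of the bundle over $S^{r+1}$ with clutching
class $\gamma$ is $S^n\cup_{\pm J(\gamma)}e^{n+r+1}$. See \cite{Wh,Ke1} and
\cite[Lemma 10.1]{Ad2}.

\item[(B)] $\pi_{2m-2}SO=0$, and composition with $\eta$ maps $\pi_{2m-1}SO$ onto $\pi_{2m}SO$.
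This is part of Bott periodicity \cite{Bo,Ke2}.

\item[(K)] There are exactly two homotopy $2m$-spheres up to orientation-preserving
diffeomorphism \cite{KM,Sm}.

\item[(T)] If $h\in\pi^s_{m-1}$ has odd Hopf invariant, then the Toda bracket
$\langle h,2h,\eta\rangle\subset\pi^s_{2m}$ does not contain $0$.
\end{itemize}

Fact (T) is read off from \cite[Chapters VI, VII, XII and Theorem 14.1]{To} as follows. Localized
at $2$, the class $h$ is a unit multiple of the Hopf class $\nu$ or $\sigma$, and
\[
\begin{array}{lll}
\pi_8^s=\Z/2\{\varepsilon\}\oplus\Z/2\{\eta\sigma\},&
\varepsilon\in\langle\nu,2\nu,\eta\rangle,&
\text{with indeterminacy }\{0,\eta\sigma\};\\[3pt]
\pi_{16}^s=\Z/2\{\eta^*\}\oplus\Z/2\{\eta\rho\},&
\eta^*\in\langle\sigma,2\sigma,\eta\rangle,&
\text{with indeterminacy }\{0,\eta\rho\}.
\end{array}
\]
We recall the definition of the bracket. For $k$ large, let $T=S^k\cup_{\pm h}e^{m+k}$, with
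inclusion $i\colon S^k\to T$ and collapse map $q\colon T\to S^{m+k}$. Up to sign, the bracket
consists of all $\theta$ such that $i\circ\theta=x\circ\eta$ for some $x\in\pi_{2m-1+k}T$ with
$q\circ x=2h$. So (T) says:
\begin{equation}\label{toda}
\text{if } x\in\pi_{2m-1+k}T \text{ and } q\circ x=\pm2h,\text{ then } x\circ\eta\neq0 .
\end{equation}

\begin{proof}[Theorem~\ref{local} implies Theorem~\ref{main}]
By Poincar\'e duality, the third copy of $\Z$ is $H_m(M)$, and its generator has
self-intersection $\pm1$. Hence $M\simeq S^m\cup e^{2m}$ with an attaching map of Hopf invariant
$\pm1$. Since $m\ne2$, Adams's theorem \cite{Ad1} gives $m\in\{4,8\}$. By the Hurewicz theorem,
the generator is represented by a map $S^m\to M$. As $M$ is simply connected and $m\geq3$, this
map is homotopic to an embedding \cite{Wy}. Its normal bundle has Euler number $\pm1$. Thus $M$
absorbs the sphere $\Sigma$ of Theorem~\ref{local}. By (K), the only other homotopy $2m$-sphere
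is $S^{2m}$.
\end{proof}

\section{Proof of Theorem~\ref{local}}

Let $S^m\subset M$ be the given sphere. Let $\xi$ be its normal bundle, with clutching class
$\alpha\in\pi_{m-1}SO(m)$ and odd Euler number $e$. Let $h\in\pi_{m-1}^s$ be the stable class
of $J(\alpha)$.

The clutching class $\tau$ of $TS^m$ is stably trivial and has Euler number $2$. So $2\alpha-e\tau$
has Euler number $0$, that is, it maps to zero in $\pi_{m-1}S^{m-1}$. It therefore comes from a
class $\gamma\in\pi_{m-1}SO(m-1)$. Put
\[
\beta=\gamma\circ\eta\in\pi_mSO(m-1),\qquad u=EJ(\gamma)\in\pi_{2m-1}S^m .
\]
Stably $\gamma=2\alpha$, and $\eta$ has order $2$. Together with (J), this gives:
\begin{equation}\label{choice}
\beta\text{ is stably trivial},\qquad u\text{ has stable class }\pm2h,\qquad
EJ(\beta)=u\circ\eta .
\end{equation}

\subsection*{Step 1: the diffeomorphism}
Let $p\colon N\to S^m$ be a closed tubular neighbourhood of $S^m$ in $M$. Divide $S^m$ into
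hemispheres $B=D^m$ and $B'$, and put
\[
H=p^{-1}(B)=D^m\times D^m,\qquad P=p^{-1}(B'),\qquad F=H\cap P=S^{m-1}\times D^m ,
\]
where $p(v,y)=v$ on $H$. The piece $P$ is a $2m$-disc with corners along $\partial F$.

Represent $\beta$ by a smooth map $\beta\colon D^m\to SO(m-1)\subset SO(m)$ that equals $1$ near
$\partial D^m$. Define a diffeomorphism of $H$ by
\begin{equation}\label{twist}
G(v,y)=(\beta(y)v,\;y).
\end{equation}
It is the identity near $H\cap\partial N=D^m\times\partial D^m$. Hence it extends by the identity
to a diffeomorphism $G$ of $C=M\setminus\Int P$. Let $g$ be the restriction of $G$ to
$\partial C=\partial P$. It is supported in the interior of $F$. All our twists are the identity
near corners, so we round corners without further comment.

Define $\Sigma=P\cup_gP$, where a boundary point of the second piece is glued to its image under
$g$ in the first. This is a union of two discs along their boundaries, hence a homotopy sphere.

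\begin{lemma}\label{absorb}
There is an orientation-preserving diffeomorphism $M\#\Sigma\to M$.
\end{lemma}

\begin{proof}
Form the connected sum using the disc $P\subset M$ and the second disc of $\Sigma$, and orient
$\Sigma$ by its first disc. Then $M\#\Sigma=P\cup_gC$. Since $G$ extends $g$, the map
\[
\id\cup G\colon P\cup_gC\longrightarrow P\cup_{\id}C=M
\]
is well defined, and it is a diffeomorphism.
\end{proof}

It remains to show that $\Sigma$ is not the standard sphere.

\subsection*{Step 2: a manifold bounded by $\Sigma$}

\begin{lemma}\label{bound}
There are a compact manifold $W$ with $\partial W=\Sigma$ and a map $f\colon W\to S^m$ such that
\begin{enumerate}
\item[(a)] $TW$ is stably isomorphic to $f^*\xi$;
\item[(b)] the restriction of $f$ to $\Sigma\simeq S^{2m}$ represents $u\circ\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I=[-1,1]$ and $\Delta=D^m\times I$. Then $N\times I$ is a bundle over $S^m$ with fibre
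$\Delta$, equal to $D^m\times\Delta$ over $B$. Regard $\beta$ as a map on the face
$D^m\times\{1\}$, and extend it by $1$ to all of $\partial\Delta$. Attach a second copy of
$D^m\times\Delta$ as a handle, along $D^m\times\partial\Delta$:
\[
W=(N\times I)\cup_\psi(D^m\times\Delta),\qquad
\psi(v,z)=(\beta(z)v,\;z)\quad\text{for } z\in\partial\Delta .
\]
The boundary $\partial W$ is obtained from the sphere $\partial(P\times I)$ by cutting out the
face $F\times I=S^{m-1}\times\Delta$ and gluing it back by $\psi$. This gluing map is $g$ on
$F\times\{1\}$ and the identity elsewhere. So the effect is to cut off the disc $P\times\{1\}$ and
reattach it by $g$. Hence $\partial W=\Sigma$.

Now identify $\Delta$ with the round disc $D^{m+1}$. Let $f$ be the bundle projection on
$N\times I$, and on the handle put
\[
f(v,rz)=r\,\beta(z)v\in B\qquad(v\in D^m,\ z\in\partial\Delta,\ 0\le r\le1).
\]
The two definitions agree where $r=1$.

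(a) The two copies of $\{0\}\times\Delta$ form a sphere $S^{m+1}\subset W$, which meets the zero
section $S^m$ in one point. The inclusion $S^m\vee S^{m+1}\subset W$ is a homotopy equivalence, so
it suffices to check (a) on each sphere. On $S^m$, the map $f$ is the identity and $TW$ is
stably~$\xi$. On $S^{m+1}$, the map $f$ is constant. The normal bundle of $S^{m+1}$ has clutching
class $\beta$, so $TW$ is stably trivial there by \eqref{choice}.

(b) Let $v_0\in S^{m-1}$ be a vector fixed by $SO(m-1)$. We compute the framed preimage of
$\frac12v_0\in B$ in $\Sigma$. Outside the part $S^{m-1}\times\Delta$ that lies on the handle,
$\Sigma$ is mapped into $B'$. So the preimage is the $m$-sphere
$\{v_0\}\times\frac12\partial\Delta$. Stereographic projection identifies
$S^{m-1}\setminus\{-v_0\}$ equivariantly with $\R^{m-1}$. The preimage then becomes a standard
sphere in the coordinate ball $\R^{m-1}\times\Int\Delta\subset\Sigma$. In polar coordinates on $B$,
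the map near this sphere is
\[
(v,rz)\longmapsto(\beta(z)v,\;r).
\]
So the framing is the standard one twisted by $(\beta\oplus1)^{-1}$. By (J) and \eqref{choice},
$f|_\Sigma$ represents $\pm EJ(\beta)=\pm u\circ\eta$. The sign is immaterial because $2\eta=0$.
\end{proof}

\subsection*{Step 3: the sphere is exotic}

\begin{lemma}\label{exotic}
$\Sigma$ is not diffeomorphic to $S^{2m}$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a bundle over $S^m$ of large rank $k$ with $\xi\oplus\zeta$ trivial. By (J), its
Thom space is $T=S^k\cup_{\pm h}e^{m+k}$. Since $e$ is odd, $w_m(\zeta)=w_m(\xi)\ne0$. So $Sq^m$ is
nonzero on the Thom class, $h$ has odd Hopf invariant, and \eqref{toda} applies to $T$.

By a bundle map we mean a fibrewise linear isometry. In the join $S^{n+k}=S^n*S^{k-1}$, the
complement of $S^{k-1}$ is $S^n\times\R^k$. A bundle map $t\colon S^n\times\R^k\to\zeta$ therefore
defines a class $[t]\in\pi_{n+k}T$, by sending $S^{k-1}$ to the base point. The $k$-fold suspension
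of $\eta$ is its join with the identity of $S^{k-1}$, so
\begin{equation}\label{natural}
[t\circ(\eta\times\id)]=[t]\circ\eta .
\end{equation}

Suppose that $\partial W=\Sigma$ is the standard sphere. By Lemma~\ref{bound}(b), we may deform $f$
so that $f|_{\partial W}=u\circ\eta$. Embed $W$ neatly in $D^{2m+k+1}$ with boundary the standard
$S^{2m}\subset S^{2m+k}$. By Lemma~\ref{bound}(a), $f$ is covered by a bundle map from the normal
bundle of $W$ to $\zeta$. On the boundary this is a bundle map
$t\colon S^{2m}\times\R^k\to\zeta$ covering $u\circ\eta$. The Pontryagin--Thom collapse
$D^{2m+k+1}\to T$ shows that $[t]=0$.

By (B), $u^*\zeta$ is trivial, so there is a bundle map $s\colon S^{2m-1}\times\R^k\to\zeta$
covering $u$. The maps $t$ and $s\circ(\eta\times\id)$ both cover $u\circ\eta$, so they differ by
a map $S^{2m}\to O(k)$. By (B) again, this map factors up to homotopy as $\eta$ followed by a map
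$S^{2m-1}\to O(k)$. Change $s$ by the latter map. Then $t$ and $s\circ(\eta\times\id)$ are
homotopic bundle maps, and \eqref{natural} gives
\[
[s]\circ\eta=[t]=0 .
\]

Finally we compute $q\circ[s]$. Represent $u$ by the suspension of a smooth map, so that it takes
the upper hemisphere to the upper hemisphere. Let $b$ be a regular value in the upper hemisphere
of $S^m$, other than the pole. Regard $b$ as a point of the top cell of $T$. Taking its preimage
shows that $q\circ[s]$ is represented by $u^{-1}(b)\subset S^{2m-1}\subset S^{2m-1+k}$. The framing
is the one representing $E^ku$, twisted by the map $u^{-1}(b)\to O(k)$ that $s$ determines. A
trivialization of $\zeta$ over the upper hemisphere of $S^m$ extends this last map over the upper
hemisphere of $S^{2m-1}$. It is therefore homotopic to a constant, and by \eqref{choice}
\[
q\circ[s]=\pm E^ku=\pm2h .
\]
The last two displays contradict \eqref{toda}.
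\end{proof}

Lemmas~\ref{absorb} and~\ref{exotic} prove Theorem~\ref{local}, and with it
Theorem~\ref{main}. \qed

\begin{example}
Let $M$ be $\mathbb HP^2$ or $\mathbb OP^2$, and let $S^m$ be a projective line. Up to sign,
$\gamma$ is then conjugation by unit quaternions or unit octonions. The twist that absorbs the
exotic sphere is
\[
(v,y)\longmapsto\bigl(a(y)\,v\,a(y)^{-1},\;y\bigr),
\]
where $a\colon D^m\to S^{m-1}$ is smooth, equals $1$ near $\partial D^m$, and represents $\eta$.
\end{example}

\end{document}
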